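\documentclass{amsart}
\usepackage{amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\let\ov\overline
\let\dom\preccurlyeq
\let\Dom\succcurlyeq

\begin{document}

\title{Deficiency indices and operators with non-oscillating coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the pairs $(d^+,d^-)$ which occur as the deficiency indices of a formally symmetric differential operator of order $n$ on a half-line, when the coefficients are polynomials or, more generally, lie in a Hardy field. Besides the classical inequalities there is exactly one restriction: each of the numbers $n-d^+$, $n-d^-$ is at most twice the other. In particular, the range predicted by the deficiency index conjecture is not attained in this class when $n\geq5$, and the largest value of $|d^+-d^-|$ is $\lfloor (n+1)/4\rfloor$.
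\end{abstract}
\subjclass{34B20, 34E05, 47E05, 26A12}
\keywords{Deficiency index, Hardy field, irregular singularity, square integrable solution}
\maketitle

\section{Statement of the results}\label{sec:statement}
Let $L=\sum_{j=0}^na_j\partial^j$, with $\partial=d/dx$, be a differential operator of order $n\geq2$ on $[0,\infty[$, with complex $C^\infty$ coefficients and $a_n$ nowhere zero. Assume that $L$ is equal to its formal adjoint $L^*=\sum_j(-\partial)^j\,\ov{a_j}$. The function $i^na_n$ is then real and, after replacing $L$ by $-L$ if necessary, we take it to be positive. The \emph{deficiency indices} of $L$ are
\[
d^\pm=\dim\{y\in L^2([0,\infty[)\mid Ly=\pm iy\}.
\]
By von Neumann's theory, they decide whether $L$ has self-adjoint realizations, and how many. We will mostly use the codimensions $e^\pm=n-d^\pm$. They satisfy the classical conditions of Glazman and Everitt (see \cite{Glazman50,Everitt77,K-R75})
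\begin{equation}\label{eq:classical}
0\leq e^+\leq\lfloor n/2\rfloor,\qquad 0\leq e^-\leq\lceil n/2\rceil,\qquad e^+=0\Longleftrightarrow e^-=0.
\end{equation}
Both upper bounds are attained by $D^n$, where $D=-i\partial$.

When the coefficients are \emph{real}, we have $d^+=d^-$, and Glazman \cite{Glazman50} showed that each value allowed by \eqref{eq:classical} occurs. For complex coefficients, McLeod \cite{McLeod66} found an operator of order $4$ with unequal indices, and Kogan and Rofe-Beketov \cite{K-R75} obtained the pairs with $|d^+-d^-|=1$. Gilbert treated operators of order $3$ with polynomial coefficients in \cite{Gilbert77}, and showed in \cite{Gilbert78} that the difference $d^+-d^-$ can be arbitrarily large when the order is large. The assertion that every pair satisfying \eqref{eq:classical} occurs is known as the \emph{deficiency index conjecture} (see \cite{E-M99,W-Z19}). The main source of examples has been the asymptotic integration of equations whose coefficients behave like powers of $x$. To our knowledge, the range of $(d^+,d^-)$ had not been determined even for polynomial coefficients, and no restriction other than \eqref{eq:classical} was known.

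\medskip
We solve this range problem for polynomial coefficients, and at the same time for all coefficients which do not oscillate, in the following sense. A \emph{Hardy field} is a field of germs at $+\infty$ of differentiable real functions which is stable under differentiation. We say that $L$ is \emph{tame} if the germs of the $\re a_j$ and $\im a_j$ all lie in one Hardy field. This is so if the $a_j$ are meromorphic at infinity. It is also so if their real and imaginary parts are built from $x$ by real algebraic operations, $\exp$ and $\log$, or are definable in one o-minimal structure. No assumption is made on the relative sizes of the coefficients or on the multiplicities of the characteristic roots.

\begin{theorem}\label{th:main}
If $L$ is tame, then $e^+\leq 2e^-$ and $e^-\leq 2e^+$.
\end{theorem}

The proof occupies \S\S\ref{sec:first}--\ref{sec:continued}. The logarithmic derivatives of suitable solutions of $Ly=\pm iy$ are viewed as points of an ultrametric field. Those which depend on the sign fall into discs, each of which contains at least two of them, and in each disc the two signs give numbers of $L^2$ solutions which are equal or almost equal. The factor $2$ comes from discs containing three points.

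A single family of operators shows that there is no other restriction. If $k$ is a real root of multiplicity $m_k$ of a real polynomial $f$, put $\sigma_k(f)=0$ if $m_k$ is even, and let $\sigma_k(f)=\pm1$ be the sign of $f^{(m_k)}(k)$ if $m_k$ is odd.

\begin{theorem}\label{th:examples}
Let $f$ be a monic polynomial of degree $n$ having only real roots, and let $L_f=(1+x)\,f(D)\,(1+x)$. Then
\[
e^\pm(L_f)=\frac12\sum_{k,\ m_k\geq2}\bigl(m_k\mp\sigma_k(f)\bigr).
\]
\end{theorem}

\begin{corollary}\label{cor:range}
For $n\geq2$ and a pair of integers $(e^+,e^-)$, the following are equivalent:
\begin{enumerate}
\item
$(n-e^+,n-e^-)$ are the deficiency indices of a tame operator of order $n$;
\item
they are the deficiency indices of an operator of order $n$ whose coefficients are polynomials of degree at most $2$;
\item
$0\leq e^+\leq\min(\lfloor n/2\rfloor,2e^-)$ and $0\leq e^-\leq\min(\lceil n/2\rceil,2e^+)$.
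\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by \eqref{eq:classical} and theorem \ref{th:main}. Assume (3). Let $\alpha$ be the larger and $\beta$ the smaller of $e^+,e^-$, and put $r=\alpha-\beta$, so that $r\leq\beta$ and $\alpha+\beta\leq n$. Take $f$ with $r$ triple roots, $\beta-r$ double roots and $n-\alpha-\beta$ simple roots. By theorem \ref{th:examples}, $L_f$ has the required indices as soon as $\sigma_k(f)$ has the sign of $e^--e^+$ at each triple root. If $r=0$ there is nothing to arrange.

If the roots of odd multiplicity are listed in decreasing order, the signs $\sigma_k(f)$ alternate, starting with $+1$. When $e^->e^+$, we put the triple roots at the places $1,3,\dots,2r-1$ of this list. This needs $r-1$ simple roots, that is $n\geq2e^--1$. When $e^+>e^-$, we put them at the places $2,4,\dots,2r$. This needs $r$ simple roots, that is $n\geq2e^+$. Both conditions are contained in (3).
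\end{proof}

\begin{corollary}\label{cor:difference}
The maximum of $|d^+-d^-|$ over all tame operators of order $n$ is $\lfloor(n+1)/4\rfloor$. It is attained with polynomial coefficients.
\end{corollary}

\begin{proof}
We have $|e^+-e^-|\leq\frac12\max(e^+,e^-)\leq(n+1)/4$. For $r=\lfloor(n+1)/4\rfloor$, the pair $(e^+,e^-)=(r,2r)$ satisfies condition (3) above.
\end{proof}

\begin{Remarks}
\begin{enumerate}
\item
For $n\leq4$, all the pairs allowed by \eqref{eq:classical} occur. For each $n\geq5$ some are excluded. The first ones are $(d^+,d^-)=(4,2)$ in order $5$, and $(5,3)$, $(3,5)$ in order $6$. The proportion of excluded pairs tends to $1/2$ as $n\to\infty$.
\item
The conjecture for arbitrary $C^\infty$ coefficients is not considered here. Theorem \ref{th:main} shows that an operator realizing one of the excluded pairs cannot have its coefficients in a Hardy field.
\item
Theorem \ref{th:main} also applies to the equations $Ly=\pm iwy$ in $L^2(w\,dx)$, if the smooth weight $w>0$ lies in the same Hardy field as the coefficients. Indeed, $w^{-1/2}Lw^{-1/2}$ is then tame.
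\end{enumerate}
\end{Remarks}

\section{Preliminaries}\label{sec:prelim}
The one deep result that we use is theorem \ref{th:ADH} below, due to Aschenbrenner, van den Dries and van der Hoeven. The rest of this section is elementary. Much of it is a variant of known asymptotic calculus in Hardy fields and of the Newton polygon method for Riccati polynomials (see \cite{Rosenlicht83,vdH06,ADH17,ADH23}). We give proofs in the form that we need.

\subsection{}\label{subsec:hardy}
Each Hardy field is contained in a maximal one. Fix a maximal Hardy field $H$. An element of $H$ is eventually monotonic and of constant sign, so $H$ is an ordered field and its elements have limits in $[-\infty,+\infty]$. The following facts are classical (see \cite{Rosenlicht83}): $H$ contains $\RR(x)$, is real closed, is stable under $\exp$ and under taking primitives, and contains any real germ $y$ which satisfies an equation $y'=F(y)$ with $F\in H[Y]$.

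Put $K=H+iH$. If $f\in K$, then $|f|\in H$. We write $f\dom g$ for $f=O(g)$, $f\prec g$ for $f=o(g)$, $f\asymp g$ for $f\dom g\dom f$, and $f\sim g$ for $f/g\to1$. For nonzero $f,g\in K$, either $g\prec f$, or $f\dom g$ and $f/g$ has a limit in $\CC$. The logarithmic derivative $f'/f$ is denoted by $f^\dagger$.

Let $I\subset K$ be the space of germs which are absolutely integrable at infinity, and write $f\equiv g$ for $f-g\in I$. A bounded element of $K$ has its derivative in $I$, as its real and imaginary parts are monotonic. Hence, for nonzero $f,g\in K$,
\begin{equation}\label{eq:I}
(f\in I,\ g\notin I)\Longrightarrow f\prec g,\qquad\qquad f\asymp g\Longrightarrow f^\dagger\equiv g^\dagger.
\end{equation}
In particular $f^\dagger\equiv|f|^\dagger$.

We call \emph{scale} a positive element $R$ of $H$ which is not in $I$. If $t$ is a primitive of a scale $R$, then $R/t$ is a scale and $R/t\prec R$.

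\begin{lemma}\label{lem:dagger}
Let $f,g\in K-I$. Then
\begin{enumerate}
\item
$(f/g)^\dagger\prec|f|+|g|$;
\item
if moreover $f\not\equiv g$, we have $(f/g)^\dagger\prec f-g$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we may assume, by \eqref{eq:I} and by symmetry, that $f,g$ are positive and that $h=f/g$ is bounded. Let $t$ be a primitive of $g$. If $h^\dagger/g$ does not tend to $0$, there is a constant $c>0$ such that $h^\dagger\geq cg$ or $h^\dagger\leq-cg$. In the first case $h\Dom e^{ct}$ is unbounded. In the second case $f\dom t'e^{-ct}$ is integrable. Both are excluded.

If $f-g\asymp|f|+|g|$, then (2) follows from (1). Otherwise $f\sim g$, so that $(f/g)^\dagger\in I$, and (2) follows from \eqref{eq:I}.
\end{proof}

\subsection{}\label{subsec:bases}
For $u\in K$, put $E(u)=\exp\int u$. This germ is defined up to a nonzero constant factor, and it can be written $|E(u)|e^{i\varphi}$ with $|E(u)|$ and $\varphi$ in $H$. We say that $u$ is \emph{of type $L^2$} if $E(u)$ is square integrable at infinity. If $u\equiv v$, then $E(u)/E(v)$ has a finite nonzero limit, so this property only depends on $u$ modulo $I$.

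\begin{theorem}[\cite{ADH23}]\label{th:ADH}
Each monic operator of positive order in $K[\partial]$ is a product of operators $\partial-g$ with $g\in K$. For all $f,g\in K$, the equation $h'+gh=f$ has a solution $h\in K$.
\end{theorem}

Indeed, the main theorem of \cite{ADH23} says that $H$ is elementarily equivalent, as a differential field, to the field of transseries. For a fixed order the two assertions are first-order statements, and they hold for the complexified field of transseries (see \cite{vdH06,ADH17}).

Let $A\in K[\partial]$ have order $n$ and leading coefficient $a$. We say that a basis $y_1,\dots,y_n$ of the space of germs of solutions of $Ay=0$ is \emph{separated} if the $u_j=y_j^\dagger$ belong to $K$ and are pairwise distinct modulo $I$. Once such a basis is chosen, we call the $u_j$ the \emph{exponents} of $A$.

\begin{lemma}\label{lem:basis}
The operator $A$ has a separated basis.
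\end{lemma}

\begin{proof}
We first find a basis of solutions of the form $fe^{i\varphi}$, with $f\in K$ and $\varphi\in H$, by induction on $n$. Write $A=A_1(\partial-g)$. The solution $E(g)$ has this form. If $fe^{i\varphi}$ is a solution of $A_1$, choose $h\in K$ with $h'+(i\varphi'-g)h=f$. Then $he^{i\varphi}$ is a solution of $A$ which $\partial-g$ sends to $fe^{i\varphi}$. This gives the basis.

If $\psi\in H$ is bounded, then $e^{i\psi}\in K$. To see this we may assume that $\psi\to0$. Then $\tau=\tan(\psi/2)$ satisfies $2\tau'=\psi'(1+\tau^2)$, hence lies in $H$, and $e^{i\psi}=(1+i\tau)/(1-i\tau)$. We may therefore assume that any two of the phases $\varphi$ in our basis are equal or have an unbounded difference.

The factors $f$ attached to one phase span a finite dimensional $\CC$-subspace of $K$. It has a basis $f_1\succ f_2\succ\cdots$: take for $f_1$ a factor of largest modulus, subtract constant multiples of it from the others to make them $\prec f_1$, and repeat.

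Suppose that two distinct elements $fe^{i\varphi}$ and $ge^{i\psi}$ of the resulting basis have congruent logarithmic derivatives. As $\im f^\dagger$ and $\im g^\dagger$ lie in $I$, the difference $\varphi-\psi$ is bounded, hence zero. Then $f\asymp g$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:count}
Let $y_1,\dots,y_n$ be a separated basis. The space of square integrable solutions of $A$ is spanned by those $y_j$ which are square integrable.
\end{lemma}

\begin{proof}
Let $y=\sum c_jy_j$ be a nonzero square integrable solution, and let $g\in H$ be the largest of the $|y_j|$ with $c_j\neq0$. Assume that $g$ is not square integrable, so that the measure $\nu=g^2dx$ has infinite mass near $+\infty$. Call a germ $F$ \emph{negligible} if the set $\{|F|>\varepsilon\}$ has finite $\nu$-measure for each $\varepsilon>0$. Negligible germs form a vector space, which contains $y/g$ and all germs tending to $0$.

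Write $y_j=|y_j|e^{i\varphi_j}$ with $\varphi_j\in H$, and let $J$ be the set of $j$ such that $c_j\neq0$ and $|y_j|\asymp g$. Then $y/g=F+o(1)$, where
\[
F=\sum_{j\in J}\gamma_je^{i\varphi_j},\qquad\gamma_j\in\CC^*,
\]
so $F$ is negligible. For $j\neq k$ in $J$ we have $\re(u_j-u_k)\in I$ by \eqref{eq:I}, hence $\varphi_j-\varphi_k$ is unbounded. We show by induction on the number of terms that a nonempty sum of this kind is never negligible. This is clear for one term.

If there are at least two terms, we multiply $F$ by one of the $e^{-i\varphi_j}$ and renumber, so that $\varphi_1=0$ and $\varphi_j'\dom\varphi_2'$ for all $j\in J$. Take $t=|\varphi_2|$ as a new variable. Then $d\varphi_j/dt$ has a finite limit $\theta_j$, with $\theta_1=0$ and $\theta_2=\pm1$. The density $g^2/|\varphi_2'|$ of $\nu$ with respect to $dt$ is monotonic. Hence, for one of the two values $s=\pm\pi$, translation by $-s$ does not increase the measure of sets near infinity. If $F$ is negligible, so is therefore
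\[
F(t+s)-F(t)=\sum_{j\in J}\gamma_j(e^{i\theta_js}-1)e^{i\varphi_j}+o(1).
\]
In this sum the first coefficient is zero and the second one is not. This contradicts the induction hypothesis.
\end{proof}

\subsection{}\label{subsec:wronskian}
The exponents behave like the roots of a polynomial, because of the following lemma. We denote the Wronskian by $W$.

\begin{lemma}\label{lem:wronskian}
Let $u_1,\dots,u_r\in K$ be pairwise distinct modulo $I$ and put $y_j=E(u_j)$. Then $W(y_1,\dots,y_r)/(y_1\cdots y_r)$ belongs to $K$ and is $\sim\prod_{j<k}(u_k-u_j)$.
\end{lemma}

\begin{proof}
The first assertion holds because $y_j^{(l)}/y_j\in K$. For the second one, we have $W(y_1,\dots,y_r)=y_1W(\tilde y_2,\dots,\tilde y_r)$, where $\tilde y_j=y_1(y_j/y_1)'=(u_j-u_1)y_j$. By lemma \ref{lem:dagger}(2),
\[
\tilde y_k^\dagger-\tilde y_j^\dagger=u_k-u_j+\Bigl(\frac{u_k-u_1}{u_j-u_1}\Bigr)^\dagger\sim u_k-u_j\qquad(2\leq j<k\leq r),
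\]
and we conclude by induction on $r$.
\end{proof}

For $v\in K$, put $P_A(v)=A(E(v))/E(v)\in K$. If $y_1,\dots,y_n$ is a separated basis for $A$, we have $Ay=a\,W(y_1,\dots,y_n,y)/W(y_1,\dots,y_n)$. The lemma thus gives
\begin{equation}\label{eq:product}
P_A(v)\sim a\prod_{j=1}^n(v-u_j)\qquad\text{if $v\not\equiv u_j$ for all $j$.}
\end{equation}
Put
\[
\Delta_j=|a|\prod_{k\neq j}|u_j-u_k|\in H.
\]

\begin{lemma}\label{lem:adjoint}
The adjoint $A^*$ has a separated basis whose exponents $u_j^*$ satisfy
\[
u_j^*\equiv-\ov{u_j}-\Delta_j^\dagger\qquad\text{and}\qquad u_j^*-u_k^*\sim-(\ov{u_j}-\ov{u_k})\quad(j\neq k).
\]
\end{lemma}

\begin{proof}
It is classical that the germs $z_j$ defined by
\[
\ov{z_j}=\frac{W(y_1,\dots,y_{j-1},y_{j+1},\dots,y_n)}{a\,W(y_1,\dots,y_n)}
\]
form a basis of solutions of $A^*$. By lemma \ref{lem:wronskian}, $y_j\ov{z_j}$ belongs to $K$ and is $\asymp1/\Delta_j$. This gives the first formula for $u_j^*=z_j^\dagger$. The second one follows from it, since
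\[
\Delta_j^\dagger-\Delta_k^\dagger\equiv\sum_{l\neq j,k}\Bigl(\frac{u_j-u_l}{u_k-u_l}\Bigr)^\dagger\prec u_j-u_k
\]
by lemma \ref{lem:dagger}(2). It shows that the basis is separated.
\end{proof}

\subsection{}\label{subsec:discs}
For $u\in K$ and a scale $R$, the \emph{disc} with center $u$ and radius $R$ is
\[
B=B(u,R)=\{v\in K\mid v-u\dom R\}.
\]
Any point of a disc is a center, and the radius is determined up to $\asymp$. Two discs are either disjoint or nested. A disc is stable under translation by $I$.

We call $\lim\,(v-u)/(iR)\in\CC$ the \emph{position} of $v\in B$ with respect to $(u,R)$. Let $m$ be the number of exponents of $A$ in $B$, let $c_j$ be their positions, and put
\[
p(X)=\prod_{u_j\in B}(X-c_j),\qquad\kappa=a\,(iR)^m\prod_{u_j\notin B}(u-u_j).
\]
By \eqref{eq:product}, for each $c\in\CC$ which is not a root of $p$,
\begin{equation}\label{eq:residual}
P_A(u+icR)\sim\kappa\,p(c).
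\end{equation}
Conversely, the validity of this formula for all but finitely many $c$ determines the monic polynomial $p$, and determines $\kappa$ up to $\sim$. We also have
\[
\kappa\asymp N(u,R),\qquad\text{where}\quad N(u,R)=|a|\prod_{j=1}^n\max(R,|u-u_j|).
\]
The limit of $\kappa/|\kappa|$, and the class of $N(u,R)$ for $\asymp$, depend only on the disc and not on the choice of $(u,R)$.

\subsection{}\label{subsec:critical}
We now locate the elements of type $L^2$ in a disc.

\begin{lemma}\label{lem:rho}
For each $v\in K$ there is a scale $\rho(v)$ with the following properties. Let $R$ be any scale and put $h=2\re v-R^\dagger$.
\begin{enumerate}
\item
If $\rho(v)\prec R$, then $h\prec R$.
\item
If $\rho(v)\Dom R$, then $h\asymp\rho(v)$, and $v$ is of type $L^2$ if and only if $h<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v$ is of type $L^2$, put $G=\int_x^\infty|E(v)|^2$ and $\epsilon=-1$. Otherwise, let $G$ be a primitive of $|E(v)|^2$ and put $\epsilon=1$. In both cases $\log G$ is unbounded, so $\rho=|E(v)|^2/G=\epsilon G^\dagger$ is a scale. From $|E(v)|^2=\rho G$ and lemma \ref{lem:dagger}(1) we get
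\[
h=\epsilon\rho+(\rho/R)^\dagger=\epsilon\rho+o(\rho+R).
\]
Both assertions follow, with $\rho(v)=\rho$.
\end{proof}

We say that the disc $B(v,R)$ is \emph{critical} if $h=2\re v-R^\dagger$ satisfies $h\dom R$. This condition depends only on the disc, and it is equivalent to $\rho(v)\dom R$. A critical disc has a center $u$ such that $2\re u=R^\dagger$, for instance $u=v-h/2$. \emph{In a critical disc, positions will always be taken with respect to such a center.}

\begin{lemma}\label{lem:type}
\begin{enumerate}
\item
If a disc is not critical, either all its elements are of type $L^2$ or none is.
\item
Let $v$ have position $c$ in a critical disc of radius $R$. If $\im c>0$, then $v$ is of type $L^2$. If $\im c<0$, it is not. We have $\im c=0$ if and only if $\rho(v)\prec R$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), we have $2\re v-R^\dagger\succ R$ for all $v$ in the disc, with a sign independent of $v$. In case (2), $(2\re v-R^\dagger)/R$ tends to $-2\im c$. Apply lemma \ref{lem:rho}.
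\end{proof}

This will be combined with the following well-known count.

\begin{lemma}\label{lem:roots}
Let $q$ be a real polynomial of degree $m\geq1$ whose leading coefficient has sign $s$. Then $q-i$ has no real root. The number of its roots in the upper half-plane, minus the number in the lower half-plane, is $s$ if $m$ is odd and $0$ if $m$ is even.
\end{lemma}

\begin{proof}
For $T>0$ the polynomial $q-iT$ has no real root, so the two numbers do not depend on $T$. Letting $T\to\infty$ and rescaling the variable, we are reduced to the equation $sX^m=i$, whose roots are explicit.
\end{proof}

\section{Construction of the examples}\label{sec:examples}
In this section we prove theorem \ref{th:examples}. After a translation, the operator is $L=x\,f(D)\,x$ on $[1,\infty[$. We have $P_{L\mp i}=P_L\mp i$.

\subsection{}
Let $k$ be a root of $f$ of multiplicity $m$ and write $f(k+X)=\sum_{l\geq m}f_lX^l$. Put
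\[
R=\begin{cases}x^{-1}&\text{if }m=1,\\ x^{-2/m}&\text{if }m\geq2,\end{cases}\qquad u=\tfrac12R^\dagger+ik,\qquad B_k=B(u,R).
\]
The disc $B_k$ is critical. For $c\in\CC$ we have $xE(u+icR)=e^{ikx}\eta$, with $\eta=xR^{1/2}E(icR)$, hence
\[
P_L(u+icR)=x^2\sum_{l\geq m}f_l\,\frac{D^l\eta}{\eta}.
\]
Here $\eta^\dagger=icR+\gamma/x$ for a constant $\gamma$, and $1/x\dom R$. Therefore $D^l\eta/\eta=O(R^l)$, and the terms with $l>m$ contribute $O(x^2R^{m+1})$. If $m\geq3$, then $1/x\prec R$ and $D^m\eta/\eta=(c^m+o(1))R^m$. If $m\leq2$, then $\eta=x^{1/2+ic}$. We obtain
\[
P_L(u+icR)=\begin{cases}
f_1\,(c-i/2)\,x+O(1)&\text{if }m=1,\\
f_2\,(c^2+1/4)+o(1)&\text{if }m=2,\\
f_m\,c^m+o(1)&\text{if }m\geq3.
\end{cases}
\]
By \eqref{eq:residual}, the polynomial $p$ attached to $L\mp i$ and to $B_k$ is, in these three cases,
\[
X-i/2,\qquad X^2+1/4\mp i/f_2,\qquad X^m\mp i/f_m.
\]

\subsection{}
In particular, $B_k$ contains exactly $m$ exponents of $L\mp i$. The discs $B_k$ are pairwise disjoint, since the elements of $B_k$ tend to $ik$. Together they thus contain all the $n$ exponents.

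If $m=1$, the exponent in $B_k$ is of type $L^2$ for both signs, by lemma \ref{lem:type}(2). If $m\geq2$, the polynomial $p$ has no real root, and it has $(m\mp\sigma_k(f))/2$ roots in the lower half-plane. For the upper sign this is lemma \ref{lem:roots}, and the other case follows by complex conjugation. By lemma \ref{lem:type}(2), this is the number of exponents of $L\mp i$ in $B_k$ which are not of type $L^2$. Lemma \ref{lem:count} now gives theorem \ref{th:examples}.\qed

\section{Proof of theorem \ref{th:main} (first part)}\label{sec:first}
Let $L$ be tame and choose $H$ so that $L\in K[\partial]$. Put $A^\pm=L\mp i$. Both operators have leading coefficient $a=a_n$, with $\ov a=(-1)^na$, and $A^-=(A^+)^*$. Choose a separated basis for $A^+$, with exponents $u_j^+$. For $A^-$ take the basis given by lemma \ref{lem:adjoint}, with exponents $u_j^-$. By lemma \ref{lem:count}, $e^\pm$ is the number of exponents $u_j^\pm$ which are not of type $L^2$.

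We denote by $\Delta_j^\pm$, $m^\pm$, $p^\pm$, $\kappa^\pm$, $N^\pm$ the objects attached to $A^\pm$ in \S\S\ref{subsec:wronskian}--\ref{subsec:discs}. For any disc $B(u,R)$ and all but finitely many $c\in\CC$ we have
\begin{equation}\label{eq:pm}
P_L(u+icR)-i\sim\kappa^+p^+(c),\qquad P_L(u+icR)+i\sim\kappa^-p^-(c).
\end{equation}

\begin{lemma}\label{lem:compare}
Assume that $m^+\geq1$ and $N^+\Dom1$, or that $m^-\geq1$ and $N^-\Dom1$. Then $m^+=m^-$ and $\kappa^+\sim\kappa^-$. Moreover,
\begin{enumerate}
\item
if $N^+\succ1$, then $p^+=p^-$;
\item
if $N^+\asymp1$ and $\kappa_0=\lim\kappa^\pm$, then $\kappa_0p^-=\kappa_0p^++2i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two assumptions are treated in the same way, and we take the first one. If $\kappa^+\succ1$, the two left-hand terms in \eqref{eq:pm} are equivalent, so $p^-=p^+$ and $\kappa^-\sim\kappa^+$. If $\kappa^+\to\kappa_0\in\CC^*$, then $P_L(u+icR)+i$ tends to $\kappa_0p^+(c)+2i$. As $m^+\geq1$, this polynomial has degree $m^+$ and leading coefficient $\kappa_0$. Hence $\kappa^-\to\kappa_0$ and $\kappa_0p^-=\kappa_0p^++2i$.
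\end{proof}

We say that the disc $B(u,R)$ is \emph{active} if
\[
m^+\geq1,\qquad N^+\Dom1\qquad\text{and}\qquad R/N^+\notin I.
\]
By lemma \ref{lem:compare}, these conditions are equivalent to the same ones for $A^-$. For an active disc we write $m=m^+=m^-$. The next lemma is where the assumption $n\geq2$ is used.

\begin{lemma}\label{lem:dichotomy}
Each exponent of $A^\pm$ either is congruent modulo $I$ to an exponent of $A^\mp$, or belongs to an active disc with $m\geq2$.
\end{lemma}

\begin{proof}
We consider an exponent $u_j$ of $A^+$, the other case being identical, and omit the sign $+$. Put $R_j=\min_{k\neq j}|u_j-u_k|$. This is a scale, and $N(u_j,R)=R\Delta_j$ for $R\leq R_j$.

Assume first that $1/\Delta_j\in I$. For each scale $R\prec R_j$, the disc $B(u_j,R)$ contains only one exponent of $A^+$, and $N(u_j,R)\succ1$ by \eqref{eq:I}. By lemma \ref{lem:compare}, it contains exactly one exponent $v$ of $A^-$. As these discs are nested, $v$ does not depend on $R$. If we had $v\not\equiv u_j$, we could choose $R\prec\min(R_j,|v-u_j|)$, and $v$ would not lie in $B(u_j,R)$. Hence $v\equiv u_j$.

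Assume now that $1/\Delta_j\notin I$. If $R_j\Delta_j\geq1$, the disc $B(u_j,R_j)$ is active. If $R_j\Delta_j<1$, consider $N(u_j,R)$ as a function of $R\in H$, for $R\geq R_j$. It is continuous, piecewise monomial and unbounded in $H$. As $H$ is real closed, it takes the value $1$ at some $R>R_j$. This $R$ is a scale and $B(u_j,R)$ is active. In both cases the radius is at least $R_j$, so $m\geq2$.
\end{proof}

The following proposition will be proved in \S\ref{sec:continued}.

\begin{proposition}\label{prop:half}
In a critical active disc, the number of exponents of $A^+$ which are not of type $L^2$ is $\lfloor m/2\rfloor$ or $\lceil m/2\rceil$. The same holds for $A^-$.
\end{proposition}

Let us deduce theorem \ref{th:main} from it. By lemma \ref{lem:dichotomy}, there is a finite family of active discs with $m\geq2$ such that each exponent of $A^\pm$ outside their union is congruent to an exponent of $A^\mp$. Keeping only the maximal discs of the family, we may assume that they are pairwise disjoint. We split the pair $(e^+,e^-)$ into three kinds of contributions.
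\begin{itemize}
\item
As discs are stable under translation by $I$, the exponents of $A^+$ and those of $A^-$ which lie outside the discs are the same modulo $I$. They contribute equally to $e^+$ and $e^-$.
\item
A disc which is not critical contributes $(0,0)$ or $(m,m)$, by lemma \ref{lem:type}(1).
\item
A critical disc contributes a pair whose entries lie between $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$. As $m\geq2$, we have $\lceil m/2\rceil\leq2\lfloor m/2\rfloor$.
\end{itemize}
In each of these pairs, each entry is at most twice the other. The same is then true of their sum $(e^+,e^-)$.

\section{Proof of theorem \ref{th:main} (continued)}\label{sec:continued}
It remains to prove proposition \ref{prop:half}. The assertion for $A^-$ is the assertion for $A^+$ applied to the symmetric operator $-L$, because $-L-i=-A^-$ and because activity can be tested with either sign (the sign of $i^na_n$ plays no role here). So we only count exponents of $A^+$, and we omit the sign $+$ from the notation.

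\subsection{}
Let $B=B(u,R)$ be a critical active disc, with $u+\ov u=R^\dagger$, and put $N=N(u,R)$. The symmetry of $L$ has the following consequence.

\begin{lemma}\label{lem:real}
The limit $s(B)$ of $\kappa/|\kappa|$ is equal to $\pm1$. If $N\succ1$, the polynomial $p$ is real. If $N\asymp1$ and $\kappa_0=\lim\kappa$, then $\kappa_0p=q-i$ for a real polynomial $q$.
\end{lemma}

\begin{proof}
Let $u_j\in B$. We have
\[
\Delta_j\asymp\frac NR\prod_{u_k\in B,\ k\neq j}\frac{|u_j-u_k|}{R}.
\]
The elements $|u_j-u_k|$ in this product are $\dom R$ and are not in $I$. The same holds for $R/N$, because $B$ is active. By lemma \ref{lem:dagger}(1), the logarithmic derivatives of $|u_j-u_k|/R$ and of $N$ are $\prec R$. Hence $\Delta_j^\dagger=-R^\dagger+o(R)$, and lemma \ref{lem:adjoint} gives
\[
u_j^--u=-\ov{u_j}+R^\dagger-u+o(R)=-(\ov{u_j}-\ov u)+o(R)=iR\,\ov{c_j}+o(R).
\]
Thus $u_j^-$ lies in $B$ and has position $\ov{c_j}$.

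Fix one such $j$ and let $u_k\notin B$. Then $u_j^--u_k^-\sim-(\ov{u_j}-\ov{u_k})\succ R$. Hence $u_k^-\notin B$ and $u-u_k^-\sim-(\ov u-\ov{u_k})$. It follows that $p^-$ is the polynomial $\ov p$ whose coefficients are conjugate to those of $p$ and, since $\ov a=(-1)^na$, that
\[
\kappa^-\sim a\,(iR)^m(-1)^{n-m}\prod_{u_k\notin B}(\ov u-\ov{u_k})=\ov\kappa.
\]
We now apply lemma \ref{lem:compare}. It gives $\kappa\sim\ov\kappa$, so $s(B)$ is real. If $N\succ1$, it gives $p=\ov p$. If $N\asymp1$, it gives $\kappa_0\ov p=\kappa_0p+2i$ with $\kappa_0$ real, which means that $q=\kappa_0p+i$ is real.
\end{proof}

\subsection{}
Lemma \ref{lem:type} does not give the type of an exponent whose position is real. For such exponents we pass to a smaller disc. Let us call a critical active disc \emph{reduced} if $p$ is not of the form $(X-c)^m$ with $c$ real.

\begin{lemma}\label{lem:descent}
Assume that $N\succ1$, and let $c$ be a real root of $p$ of multiplicity $\mu$. Let $C$ be the set of the $\mu$ exponents in $B$ which have position $c$. There is a reduced critical active disc $B_c$ whose set of exponents is $C$, and $s(B_c)$ is the sign of $s(B)\,p^{(\mu)}(c)$.
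\end{lemma}

\begin{proof}
Fix $v\in C$ and put
\[
R_c=\max\bigl(\rho(v),\ \max_{w\in C}|v-w|\bigr).
\]
This is a scale, and $R_c\prec R$ by lemma \ref{lem:type}(2) and the definition of $C$. If $S$ is a scale with $R_c\dom S\prec R$, the disc $B(v,S)$ is critical, its set of exponents is $C$, and
\begin{equation}\label{eq:NS}
N(v,S)\asymp N\cdot(S/R)^\mu.
\end{equation}
We take $B_c=B(v,R_c)$.

Let us show that $N(v,R_c)\Dom1$. If not, $S=RN^{-1/\mu}$ satisfies $R_c\prec S\prec R$ and $N(v,S)\asymp1$. The critical disc $B(v,S)$ is then active, and by lemma \ref{lem:real} no exponent has a real position in it. But $\rho(v)\prec S$, so $v$ has a real position by lemma \ref{lem:type}(2). This is a contradiction.

By \eqref{eq:NS} we also have
\[
\frac{R_c}{N(v,R_c)}\asymp\frac RN\Bigl(\frac R{R_c}\Bigr)^{\mu-1}\Dom\frac RN,
\]
and $R/N\notin I$. Hence $B_c$ is active.

If $R_c=\rho(v)$, the position of $v$ in $B_c$ is not real. If $R_c=|v-w|$ for some $w\in C$, then $v$ and $w$ have distinct positions in $B_c$. In both cases $B_c$ is reduced.

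Finally, $v-u_k\sim iR(c-c_k)$ for $u_k\in B-C$, and $v-u_k\sim u-u_k$ for $u_k\notin B$. The coefficient $\kappa_c$ attached to $B_c$ therefore satisfies
\[
\kappa_c\sim a\,(iR_c)^\mu\prod_{u_k\notin C}(v-u_k)\sim\kappa\Bigl(\frac{R_c}R\Bigr)^\mu\prod_{u_k\in B-C}(c-c_k)=\kappa\Bigl(\frac{R_c}R\Bigr)^\mu\frac{p^{(\mu)}(c)}{\mu!}.
\]
This gives the value of $s(B_c)$.
\end{proof}

\subsection{}
Let $\iota(B)$ be the number of exponents in $B$ which are of type $L^2$, minus the number of those which are not. We will prove that, for each critical active disc,
\begin{equation}\label{eq:index}
\iota(B)=\begin{cases}s(B)&\text{if $m$ is odd},\\0&\text{if $m$ is even}.\end{cases}
\end{equation}
In particular $|\iota(B)|\leq1$, which is proposition \ref{prop:half}.

If $N\asymp1$, formula \eqref{eq:index} follows from lemmas \ref{lem:real}, \ref{lem:roots} and \ref{lem:type}(2). Notice that such a disc is reduced.

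In general we argue by induction on $m$. If $B$ is not reduced, then $N\succ1$, and lemma \ref{lem:descent} gives a reduced disc with the same exponents and the same sign $s$. We may thus assume that $B$ is reduced and, by the case just treated, that $N\succ1$.

The polynomial $p$ is then real. Its nonreal roots come in conjugate pairs, so the corresponding exponents contribute $0$ to $\iota(B)$, by lemma \ref{lem:type}(2). Each real root $c$ has multiplicity less than $m$, as $B$ is reduced. By lemma \ref{lem:descent} and the induction hypothesis, the exponents with position $c$ contribute $\iota(B_c)=\sigma_c(s(B)p)$, with the notation of \S\ref{sec:statement}. This number is half the jump at $c$ of the sign of the real polynomial $s(B)p$. Adding these jumps along the real line, we get
\[
\iota(B)=\tfrac12\bigl(s(B)-(-1)^ms(B)\bigr).
\]
This proves \eqref{eq:index}, hence proposition \ref{prop:half} and theorem \ref{th:main}.\qed

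\end{document}
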